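\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ol}{\overline}
\newcommand{\Stwo}{\mathcal S_2}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Brace Bar-Cobar Duality by Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, over any commutative ring, of Young's theorem that an
algebra $A$ over the $E_2$ operad $\Stwo$ is equivalent as an $\Stwo$ algebra
to $\Omega BA$. We show that the left adjoint of the bar construction is a
tensor algebra. A convolution identity from the theory of Hopf modules then
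contracts all its generators except those of the classical cobar construction.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Our aim is a short proof of bar-cobar duality for algebras over $\Stwo$, the
complexity two part of the sequence operad of McClure--Smith \cite{MS}. Such an
algebra is a differential graded algebra with compatible brace operations.
Gerstenhaber--Voronov \cite{GV} showed that its bar construction is a Hopf
algebra. Kadeishvili \cite{Kad}, extending a cup-one product of Adams
\cite{Adams}, put braces on the cobar construction of a Hopf algebra. Thus
$\Omega BA$ is an $\Stwo$ algebra whenever $A$ is. The classical equivalence
$\Omega BA\to A$ of \cite{HMS} need not preserve the braces. Young \cite{Young}
nevertheless proved the following result, which is the case $n=2$ of a
conjecture of Fresse on $E_n$ algebras. It is Corollary \ref{main} below.

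\begin{thm*}[Young]
Over any commutative ring, every $\Stwo$ algebra $A$ is connected to
$\Omega BA$ by a natural zig-zag of weak equivalences of $\Stwo$ algebras.
\end{thm*}

The only earlier proof we know is Young's, and we keep his zig-zag. It passes
through the left adjoint $\tO$ of $B$, and the whole difficulty is to show that
a natural map $\tO C\to\Omega C$ is an equivalence. Young builds a homotopy one
sequence at a time, by nested inductions on degree and filtration. He solves
each obstruction in the full sequence operad and then checks, by cases, that
the solution lies in $\Stwo$. The construction also needs an extension theorem
for Hopf twisting morphisms.

We replace all of this by three observations about $X=\tO C$ and $H=BX$.
\begin{enumerate}
\item[(i)] By its universal property, $X$ is the tensor algebra on
$\Sigma^{-1}(\ol C\otimes_C H)$.
\item[(ii)] The bar construction of a tensor algebra contracts onto the
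generators. By (i), this says that $H/\ol CH\simeq R$.
\item[(iii)] There is a $C$-linear retraction $H\to C$. Convolution with it
turns (ii) into $H\simeq C$.
\end{enumerate}
Hence the generators of $X$ are those of $\Omega C$ together with a
contractible complex. This gives the deformation retraction of
\cite[Theorem 3.3]{Young} for every Hopf algebra $C$, and a little more:
$\tO C$ is the free product of $\Omega C$ and a contractible tensor algebra.

The functor $\tO$ and the notion of Hopf twisting morphism are Young's. The
device in (iii) is the projection onto coinvariants from the fundamental
theorem of Hopf modules \cite{LS}, in a form dual to that used for cleft
extensions \cite{DT}. The contraction in (ii) is classical, and splitting off
contractible generators is familiar from minimal models \cite{BL}. The only
results we quote about braces are the descriptions of $B$ and $\Omega$ that are
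needed to state the theorem.

Sections \ref{bar} and \ref{cobar} recall those descriptions and produce the
retraction. Section \ref{adjoint} constructs $\tO$ and proves (i). Section
\ref{retract} carries out (ii) and (iii).

\setcounter{section}{-1}
\section{Conventions and Notation}\label{conv}

We work with $\mathbb Z$-graded chain complexes over a commutative ring $R$,
with no flatness, boundedness or finiteness hypotheses. A weak equivalence is a
homology isomorphism. We write $[d,g]=dg-(-1)^{|g|}gd$, and $\pm$ denotes a
Koszul sign. Objects carry differentials and maps of algebras or coalgebras
respect them, unless we call them \emph{graded}.

As in \cite{Young}, algebras are augmented, $A=R\oplus\ol A$, and coalgebras
are coaugmented, $C=R\oplus\ol C$. Coalgebras are also \emph{conilpotent}: each
element of $\ol C$ is killed by the iterated reduced diagonal
$\ol\Delta^{(k)}\colon\ol C\to\ol C^{\otimes k}$ for large $k$. A \emph{Hopf
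algebra} is a bialgebra with conilpotent coalgebra. We use sumless notation
$\Delta c=c^{(1)}\otimes c^{(2)}$.

Maps from a coalgebra to an algebra have the convolution product
$g\star g'=m(g\otimes g')\Delta$. We write $\epsilon$ both for the counit and
for the unit of $\star$. By conilpotence, a chain map $g$ with $g(1)=1$ has the
convolution inverse $\sum_{n\ge0}(\epsilon-g)^{\star n}$, which is again a
chain map. A \emph{twisting morphism} is a map $t\colon C\to\ol A$ of degree
$-1$ with $t(1)=0$ and $dt+td=t\star t$.

The bar construction $BA$ is the tensor coalgebra on $\Sigma\ol A$, with
\[
d[a_1|\cdots|a_k]=-\sum_{i\ge1}(-1)^{m_i}[\cdots|da_i|\cdots]
+\sum_{i\ge2}(-1)^{m_i}[\cdots|a_{i-1}a_i|\cdots],
\]
where $m_i=\sum_{j<i}(|a_j|+1)$. The map $\tau\colon BA\to\ol A$ that sends
$[a]$ to $a$ and kills the other words is a twisting morphism. Any
$t\colon C\to\ol A$ of degree $-1$ with $t(1)=0$ lifts to a unique graded
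coalgebra map $\hat t\colon C\to BA$ with $\tau\hat t=t$. The lift is a chain
map exactly when $t$ is twisting.

The cobar construction $\Omega C$ is the tensor algebra on $\Sigma^{-1}\ol C$,
with generators $\gen c$. Its differential is the one for which $u(c)=\gen c$
is a twisting morphism. Twisting morphisms $C\to A$ correspond to algebra maps
$\Omega C\to A$.

\begin{lem}[\cite{HMS}]\label{classical}
The algebra map $\Omega BA\to A$ given by $\tau$ is a weak equivalence.
\end{lem}
\begin{proof}
Filter $\Omega BA$ by the number $n$ of entries from $\ol A$. The subcomplex
$n\le1$ maps isomorphically to $A$. For $n\ge2$ the $n$th quotient is a shift
of $\ol A^{\otimes n}\otimes(R\xrightarrow{\,1\,}R)^{\otimes(n-1)}$, with one
factor $R\to R$ for each gap between entries. It is therefore contractible.
\end{proof}

\section{Braces and the Bar Construction}\label{bar}

It is convenient to collect the braces into a single operation. Let $A$ be a
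graded algebra with a degree zero map $\ol A\otimes BA\to\ol A$, written
$x\otimes b\mapsto x\cdot b$. Define a graded coalgebra map
$*\colon BA\otimes BA\to BA$ by
\begin{equation}\label{star}
\tau(a*b)=\tau(a)\cdot b+\epsilon(a)\tau(b).
\end{equation}
By a \emph{graded $\Stwo$ algebra} we mean an algebra over the graded operad
underlying $\Stwo$.

\begin{thm}[Gerstenhaber--Voronov, McClure--Smith]\label{GVthm}
A graded $\Stwo$ algebra is the same as a graded algebra $A$ with an operation
as above such that
\begin{gather}
x\cdot1=x,\qquad (x\cdot a)\cdot b=x\cdot(a*b),\label{action}\\
(xy)\cdot b=\pm(x\cdot b^{(1)})(y\cdot b^{(2)}).\label{modalg}
\end{gather}
In this case $*$ makes $BA$ a graded Hopf algebra. A differential on the
algebra $A$ makes it an $\Stwo$ algebra exactly when $*$ is a chain map.
\end{thm}

This is the usual presentation of $\Stwo$; see \cite[Section 3.2]{GV},
\cite[Section 4]{MS} and, for signs, \cite{BF}. Up to a suspension sign,
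$x\cdot[y_1|\cdots|y_n]$ is the brace $x\{y_1,\dots,y_n\}$. The presentation
holds without differentials because \eqref{action} and \eqref{modalg} reduce
every operation to products of terms $x_j\cdot[y_1|\cdots|y_n]$, where $x_j$ is
a variable and each $y_i$ is again such a product. These normal forms
correspond bijectively to the sequences that form the basis of $\Stwo$.

\begin{defn}[Young]
Let $C$ be a Hopf algebra and $A$ a graded $\Stwo$ algebra. A map
$t\colon C\to\ol A$ of degree $-1$ with $t(1)=0$ is \emph{Hopf} if
\[
t(cc')=t(c)\cdot\hat t(c')\qquad\text{for all }c,c'\in\ol C.
\]
\end{defn}

By \eqref{star}, $t$ is Hopf exactly when $\hat t\colon C\to BA$ is
multiplicative.

\section{Braces on the Cobar Construction}\label{cobar}

From now on $C$ is a Hopf algebra. The main theorem refers to the following
structure. It is due to Kadeishvili \cite{Kad} modulo $2$, with signs supplied
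in \cite[Section 2]{Young}; compare also \cite[Section 2]{Men}.

\begin{thm}[Kadeishvili]\label{Kadthm}
The algebra $\Omega C$ has a natural $\Stwo$ structure, determined by
\eqref{modalg} and
\begin{equation}\label{kad}
\begin{aligned}
\gen c\cdot[\gen{c_1}\cdots\gen{c_m}]&=\pm\gen{c^{(1)}c_1}\cdots\gen{c^{(m)}c_m},\\
\gen c\cdot[y_1|\cdots|y_n]&=0\qquad(n\ge2).
\end{aligned}
\end{equation}
The sign comes from moving each $c^{(j)}$ past
$\gen{c_1}\cdots\gen{c_{j-1}}$.
\end{thm}

In particular $\gen c\cdot\hat u(c')=\gen c\cdot[\gen{c'}]=\gen{cc'}$ for
$c,c'\in\ol C$, so $u$ is Hopf. Define $\rho\colon B\Omega C\to C$ by
$\rho(1)=1$ and $\rho[\gen c]=c$, and let $\rho$ kill all words containing two
or more generators.

\begin{lem}\label{rho}
The map $\rho$ is a chain map, $\rho\hat u=1$, and
$\rho(\hat u(c)*b)=c\,\rho(b)$.
\end{lem}
\begin{proof}
The words killed by $\rho$ span a subcomplex. Modulo this subcomplex,
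$d[\gen c]=[\gen{dc}]$ and $\hat u(c)=[\gen c]$, which gives the first two
claims. For the third we may take $c\in\ol C$. The left side is then read off
from the one-generator part of $\tau(\hat u(c)*b)=\gen c\cdot b$. By
\eqref{kad}, this part is $\gen c$ for $b=1$, is $\gen{cc'}$ for
$b=[\gen{c'}]$, and is zero for every other word $b$.
\end{proof}

\section{The Left Adjoint as a Tensor Algebra}\label{adjoint}

We first construct Young's $\Stwo$ algebra $\tO C$.

\begin{prop}\label{universal}
There are an $\Stwo$ algebra $X=\tO C$, generated by the image of a Hopf
twisting morphism $f\colon C\to X$, with the following property. Every Hopf map
$g$ from $C$ to a graded $\Stwo$ algebra $Y$ equals $\psi f$ for a unique
graded $\Stwo$ map $\psi\colon X\to Y$. If $Y$ is an $\Stwo$ algebra and $g$ is
twisting, then $\psi$ is a chain map.
\end{prop}
\begin{proof}
Let $Z$ be the free graded $\Stwo$ algebra on $\Sigma^{-1}\ol C$. Extend the
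cobar formula for $d\gen c$ to $Z$ by the Leibniz rule of the operad. Then
$d^2$ is a derivation vanishing on generators. So $Z$ is an $\Stwo$ algebra,
and $f(c)=\gen c$ is twisting. Hence
\[
t_1(c\otimes c')=f(cc'),\qquad t_2(c\otimes c')=\tau(\hat fc*\hat fc')
\]
are twisting morphisms $C\otimes C\to Z$. Let $I$ be the graded $\Stwo$ ideal
generated by the image of $\delta=t_1-t_2$. Since
$d\delta+\delta d=\delta\star t_1+t_2\star\delta$, we have $dI\subset I$. Put
$X=Z/I$. The relations $\delta=0$ say precisely that $f$ is Hopf, which gives
the universal property. If $g$ is twisting, $\psi$ commutes with $d$ on
generators, and hence everywhere.
\end{proof}

Thus $\tO$ is left adjoint to $B$. The twisting morphism $f$ gives an algebra
map $\iota\colon\Omega C\to X$, and the Hopf twisting morphism $u$ gives an
$\Stwo$ map $\pi\colon X\to\Omega C$. Checking on generators, $\pi\iota=1$.

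Put $H=BX$ and $\eta=\hat f\colon C\to H$. Since $\eta$ is a map of Hopf
algebras, $H$ is a left $C$-module. Consider the right $H$-modules
\[
U=\ol C\otimes_CH,\qquad W=\Sigma^{-1}U,
\]
and the chain map $\mu\colon U\to\ol H$ given by $\mu(c\otimes b)=\eta(c)*b$.
By \eqref{star}, $\tau\mu(c\otimes b)=f(c)\cdot b$. So there is a map of graded
algebras
\[
\phi\colon TW\to X,\qquad \phi\bigl(\Sigma^{-1}(c\otimes b)\bigr)=f(c)\cdot b .
\]

\begin{prop}\label{free}
The map $\phi$ is an isomorphism.
\end{prop}
\begin{proof}
Let $Y=TW$, and let $H$ act diagonally on $\ol Y$, writing $yb$ for this
action. By \eqref{action} and \eqref{modalg}, $\phi(yb)=\phi(y)\cdot b$. For
$a\in BY$ define
\[
y\cdot a=y\,B\phi(a).
\]
Then $\phi(y\cdot a)=\phi(y)\cdot B\phi(a)$, so $B\phi$ preserves $*$ by
\eqref{star}. Consequently \eqref{action} holds in $Y$. So does \eqref{modalg},
because $B\phi$ is a graded coalgebra map. Thus $Y$ is a graded $\Stwo$ algebra
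and $\phi$ is a graded $\Stwo$ map.

Set $g(c)=\Sigma^{-1}(c\otimes1)$ for $c\in\ol C$, and $g(1)=0$. Then
$\phi g=f$, so $B\phi\circ\hat g=\eta$, and
\[
g(c)\cdot\hat g(c')=\Sigma^{-1}(c\otimes\eta(c'))=g(cc').
\]
Hence $g=\psi f$ for a graded $\Stwo$ map $\psi\colon X\to Y$. By uniqueness in
Proposition \ref{universal}, $\phi\psi=1$. Finally,
\[
\psi\phi\bigl(\Sigma^{-1}(c\otimes b)\bigr)=g(c)\cdot B\psi(b)
=g(c)\,B(\phi\psi)(b)=\Sigma^{-1}(c\otimes b),
\]
so $\psi\phi=1$ as well.
\end{proof}

We identify $X$ with $TW$ and call the elements of $W$ \emph{letters}. The
\emph{length} of a word in $X$ or in $H$ is its total number of letters. The
differentials do not lower length, and we write $d_0$ for their
length-preserving parts. Let $L\subset H$ be the subcomplex spanned by words of
length at least two. The projection $q\colon H\to\Sigma W=U$ onto length one is
a chain map to $\Sigma(W,d_0)$. The definition of $\phi$ says that $q\mu=1$.
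Therefore $U=\Sigma(W,d_0)$ as complexes, and
\begin{equation}\label{split}
H=R\oplus\mu U\oplus L
\end{equation}
is a direct sum of complexes.

\section{The Deformation Retraction}\label{retract}

We can now compare the two cobar constructions. Write $p=\iota\pi$, and let
$\sqcup$ denote the free product of algebras.

\begin{thm}\label{sdr}
There are a contractible complex $W'$ and an isomorphism of algebras
\[
\alpha\colon\Omega C\sqcup TW'\longrightarrow\tO C
\]
with $\alpha|_{\Omega C}=\iota$ and $\pi\alpha(W')=0$. In particular $\pi$ is a
strong deformation retraction of algebras: there is a natural homotopy $h$ with
\[
[d,h]=1-p,\qquad h(xy)=h(x)p(y)+(-1)^{|x|}xh(y),\qquad h^2=hp=ph=0.
\]
Moreover, $\eta\colon C\to B\tO C$ is a chain homotopy equivalence.
\end{thm}

\begin{cor}\label{main}
For every $\Stwo$ algebra $A$, the natural maps
\[
\Omega BA\xleftarrow{\ \pi\ }\tO BA\xrightarrow{\ \gamma\ }A,
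\]
where $\gamma$ is the counit, are weak equivalences of $\Stwo$ algebras.
\end{cor}
\begin{proof}
By Theorem \ref{sdr} with $C=BA$, both $\pi$ and $\iota$ are weak equivalences.
Since $\gamma f=\tau$, the composite $\gamma\iota$ is the weak equivalence of
Lemma \ref{classical}. Hence $\gamma$ is one too.
\end{proof}

The proof of Theorem \ref{sdr} uses the chain map
\[
P=\eta\circ\rho\circ B\pi\colon H\to H.
\]
Since $B\pi\circ\eta=\hat u$, Lemma \ref{rho} gives
\begin{equation}\label{linear}
P(1)=1,\qquad P(\eta(c)*b)=\eta(c)*P(b).
\end{equation}

We will twice sum a geometric series, so we first explain why such series
terminate. For $C=BA$ the reason is simple: every letter contains an entry from
$\ol A$, and none of our maps increases the number of such entries. The
following definitions make this count for arbitrary $C$.

Say that $z\in\ol C^{\otimes k}$ has \emph{weight at most $n$} if
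$(\ol\Delta^{(n_1)}\otimes\cdots\otimes\ol\Delta^{(n_k)})z=0$ whenever
$n_i\ge1$ and $\sum n_i>n$. Every $z$ has finite weight, and $z\neq0$ forces
$k\le n$. Weight is not raised by the \emph{elementary operations}: permuting
factors, applying $d$ or $\ol\Delta$ to a factor, and multiplying two factors.
For the last of these, note that $\ol\Delta^{(j)}(cc')$ is obtained by
permuting and multiplying from the tensors
$\ol\Delta^{(a)}c\otimes\ol\Delta^{(b)}c'$ with $a+b\ge j$.

Let $M$ be a tensor product of copies of $X$ and $H$. A \emph{monomial} in $M$
is an expression built from $k$ symbols $f(-)$ using products, braces, bar
words and tensor signs. It defines a linear map $\ol C^{\otimes k}\to M$. The
values of monomials on tensors of weight at most $n$ span a submodule $F_nM$,
and these submodules exhaust $M$. Call a linear map $g$ between such modules
\emph{tame} if $g\otimes1_M$ preserves these filtrations for every $M$. Maps
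defined only in certain lengths are extended by zero.

\begin{lem}\label{tame}
\leavevmode
\begin{enumerate}
\item[(a)] Composites, tensor products and pointwise finite sums of tame maps
are tame.
\item[(b)] The following are tame: the products of $X$ and $H$, the diagonal of
$H$, the projections onto each length, the maps that cut or join words or
insert or remove bars, and $d$, $\mu$, $p$, $P$.
\item[(c)] If a tame endomorphism $\nu$ of $X$ or $H$ strictly raises length,
then $1+\nu$ has a tame inverse.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is immediate from the definition. By \eqref{action} and
\eqref{modalg}, a monomial is a combination of monomials in the same symbols in
which every element of $\ol X$ appears as a product of letters $f(-)\cdot b$.
On these, the maps listed before $d$ in (b) only regroup the symbols. The maps
$d$, $\mu$, $p$, $P$ also apply elementary operations, through the formulas for
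$d\gen c$ and $\hat f$ and through \eqref{kad}. This proves (b).

Each letter uses at least one symbol, so $F_nX$ and $F_nH$ lie in lengths at
most $n$. In (c), therefore, $\nu^{n+1}$ vanishes on $F_n$. Thus
$\sum_j(-\nu)^j$ is pointwise finite, and it is the required inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sdr}]
Every map defined in Steps 1--3 is built from those in Lemma \ref{tame}(b) by
the operations in (a) and (c), and so is tame.

\smallskip\noindent\emph{Step 1: $L$ is contractible.}
Define $s\colon L\to L$ by splitting off the first letter:
\[
s[wx|x_2|\cdots]=(-1)^{|w|+1}[w|x|x_2|\cdots],\qquad s[w|x_2|\cdots]=0
\qquad(w\in W,\ x\in\ol X).
\]
We claim that $[d_0,s]=1$. On $[w|x_2|\cdots]$, the only term of $d_0$ that
survives $s$ is the one multiplying the first two entries, and $s$ undoes it.
On $[wx|x_2|\cdots]$, the term of $d_0s$ multiplying $w$ and $x$ returns the
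word, and the other terms cancel against $sd_0$.

Hence $[d,s]=1+\nu$, where $\nu$ is a chain map that strictly raises length.
Then $\sigma=s(1+\nu)^{-1}$ satisfies $[d,\sigma]=1$ on $L$. Extend $\sigma$ by
zero on the other two summands of \eqref{split}, so that $[d,\sigma]$ is the
projection of $H$ onto $L$.

\smallskip\noindent\emph{Step 2: $P$ is homotopic to the identity.}
Let $\theta\colon H\to H$ be the chain map defined by $P\star\theta=1_H$. It
exists because $P$ is convolution invertible, and $\theta(1)=1$. We claim that
$\theta$ vanishes on $\mu U$.

The action $\lambda\colon C\otimes H\to H$, $\lambda(c\otimes b)=\eta(c)*b$, is
a coalgebra map, so $P\lambda\star\theta\lambda=\lambda$. By \eqref{linear} we
also have
\[
\bigl(P\lambda\star(\epsilon\otimes\theta)\bigr)(c\otimes b)
=\eta(c)*P(b^{(1)})*\theta(b^{(2)})=\lambda(c\otimes b).
\]
Cancelling the invertible element $P\lambda$ gives
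$\theta\lambda=\epsilon\otimes\theta$, which proves the claim.

By \eqref{split} and Step 1, it follows that $[d,\theta\sigma]=\theta-\epsilon$.
Therefore
\begin{equation}\label{key}
[d,\,P\star\theta\sigma]=P\star(\theta-\epsilon)=1-P .
\end{equation}
Since $(\rho\circ B\pi)\eta=\rho\hat u=1$, this shows that $\eta$ is a chain
homotopy equivalence.

\smallskip\noindent\emph{Step 3: splitting off the extra letters.}
The map $\iota$ identifies $\Omega C$ with $TV\subset TW$, where $V=f(\ol C)$.
The length-preserving part $e\colon W\to W$ of $p$ is an idempotent chain map
for $d_0$ with image $V$. So $W=V\oplus W'$, where $W'=\ker e$.

From the definition of $\rho$ we have $qP=(\Sigma e)q$. Composing \eqref{key}
with $q$ and $\mu$ therefore gives
\[
[d,\,q(P\star\theta\sigma)\mu]=1-\Sigma e\qquad\text{on }\Sigma W.
\]
Desuspending and projecting to $W'$, we obtain $\kappa\colon W'\to W'$ with
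$[d_0,\kappa]=1$. After replacing $\kappa$ by $\kappa d_0\kappa$, we also have
$\kappa^2=0$.

As a graded algebra, $\Omega C\sqcup T(W',d_0)$ is $TW$. Let $\alpha$ be the
graded algebra map to $X$ that is the identity on $V$ and is given on $W'$ by
\[
\alpha(w)=(1-p)(d\kappa w+\kappa d_0w).
\]
Then $\pi\alpha(w)=0$. Also $d\alpha(w)=(1-p)d\kappa d_0w=\alpha(d_0w)$, so
$\alpha$ is a chain map. The length one part of $\alpha(w)$ is
$(1-e)[d_0,\kappa]w=w$. Hence $\alpha-1$ strictly raises length, and $\alpha$
is an isomorphism by Lemma \ref{tame}(c).

\smallskip
It remains to write down $h$, which we do on $\Omega C\sqcup TW'$. There $p$
fixes $V$ and kills $W'$. Let $h$ vanish on $TV$. On any other word in $V$ and
$W'$, let it apply $\kappa$, with the Koszul sign, to the last letter that lies
in $W'$. The product rule and the identities $h^2=hp=ph=0$ are immediate. Both
$[d,h]$ and $1-p$ satisfy $g(xy)=g(x)p(y)+xg(y)$, and they agree on $V$ and
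$W'$, so they are equal. No choices were made, so $h$ is natural in $C$.
\end{proof}

\begin{ex}
Take $R=\mathbb Z/2$ and primitive cycles $c_1,c_2,c_3\in\ol C$. Put
$x_i=f(c_i)$, and consider the letter $w=x_1\{x_2x_3\}\in W'$. We have
$\mu(\Sigma w)=[x_1]*[x_2x_3]$ and $\theta\sigma[x_2x_3]=[x_2|x_3]$. The
homotopy $P\star\theta\sigma$ sends $\mu(\Sigma w)$ to $[x_1]*[x_2|x_3]$, so
$\kappa w=x_1\{x_2,x_3\}$. Indeed,
\[
d\bigl(x_1\{x_2,x_3\}\bigr)=x_1\{x_2x_3\}+x_1\{x_2\}x_3+x_2\,x_1\{x_3\}=(1-p)w.
\]
This recovers the value of the homotopy computed at the end of
\cite[Section 3]{Young}.
\end{ex}

\end{document}
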